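\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{microtype}
\swapnumbers
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Ahat}{\widehat{\mathcal{A}}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tqed}{\leavevmode\unskip\nobreak\hfill$\triangleleft$}

\begin{document}

\title[Petrie's conjecture for split circle actions]{Petrie's conjecture for circle actions\\ with split tangent bundle}
\author{Claude}
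\date{Autonomous unpublished manuscript}

\begin{abstract}
Petrie conjectured that a smooth homotopy $\CP^n$ with a nontrivial smooth circle action has the Pontryagin classes of $\CP^n$. We prove this, in every dimension, for actions whose equivariant tangent bundle is a virtual sum of equivariant line bundles. Nothing is assumed about the isotropy groups, or about the number or dimensions of the fixed components.

The theorem covers every action with an equivariant normal map to a linear projective space. Thus equivariant surgery on linear actions cannot produce a counterexample. The conjecture for arbitrary actions remains open.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}\label{ssec:background}

For each $n\geq 3$, infinitely many total Pontryagin classes are realized by closed smooth manifolds $X$ homotopy equivalent to $\CP^n$. In \cite{petrie1972smooth}, Petrie conjectured that if the circle group $T$ acts smoothly and nontrivially on such a manifold, then
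\begin{equation}\label{eq:petrie}
p(X) = (1+x^2)^{n+1},
\end{equation}
where $x$ generates $H^2(X;\bbZ)$.

The conjecture was proved for $n=3$ by Dejter \cite{dejter} and for $n=4$ by James \cite{james}. In arbitrary dimension, it is known when the fixed set has at most four components \cite{wang,yoshida,tsukadawashiyama,masuda}, and, by a theorem of Hattori \cite{hattori}, when the action preserves a stable complex structure with $c_1=(n+1)x$. Other results require a larger group. Petrie \cite{petrie1973torus} treated tori of rank $n$, Dessai and Wilking \cite{dessaiwilking} treated tori of rank greater than $(n+1)/4$, and Dessai \cite{dessai} treated certain $\mathrm{Pin}(2)$-actions for $n<12$. See \cite{tolman,litolman} for the symplectic analogue.

One difficulty is that the tangent representations of an action need not be those of any linear action. Petrie found examples of this on $\CP^3$ \cite{petrie1972smooth,petrie1972exotic}. Their source is the existence, for coprime $p$ and $q$, of a proper equivariant map
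\[
t^p\oplus t^q\rightarrow t\oplus t^{pq}
\]
of degree one, where $t$ is the standard character of $T$. Replacing $t$ by line bundles gives many maps of fiberwise degree one between equivariant bundles over a linear $\CP^n$. One may try to make such a map transverse to the zero section and then do equivariant surgery on its zero set. For finite cyclic groups, constructions of this kind do give actions on homotopy projective spaces that violate \eqref{eq:petrie}; see \cite{masudatsai,dovermannmasuda}. To our knowledge, it has not been known whether they can do so for the circle.

We show that they cannot, by proving Petrie's conjecture for a class of actions that contains everything obtainable in this way.

\subsection{Summary}

Let $X$ be a closed smooth $T$-manifold with fixed set $X^T$.

\begin{defn}\label{def:split}
The action on $X$ is \textit{split} if the image of $TX\otimes\bbC$ in $K_T(X^T)\otimes\bbQ$ is a rational linear combination of the images of equivariant complex line bundles on $X$.
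\tqed
\end{defn}

In particular, the action is split if $TX\otimes\bbC$ is a virtual sum of line bundles in $K_T(X)$. The nonequivariant $K$-theory of any homotopy $\CP^n$ is spanned by line bundles, so the nonequivariant version of this condition always holds. Our main result is the following.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
Let $X$ be a closed smooth manifold homotopy equivalent to $\CP^n$. If $X$ admits a nontrivial split circle action, then $p(X) = (1+x^2)^{n+1}$.
\tqed
\end{theorem}

\begin{cor}[Corollary \ref{cor:normal}]
Let $X$ be a homotopy $\CP^n$ with a nontrivial smooth circle action. Suppose that $TX$ is stably pulled back along an equivariant map from $X$ to the projective space of a complex representation, of any dimension. Then $p(X) = (1+x^2)^{n+1}$.
\tqed
\end{cor}

\begin{ex}[Section \ref{sec:examples}]
Petrie's exotic actions on $\CP^3$ are split. So is the action on the regular zero set of any smooth equivariant section of a vector bundle over a linear projective space. So is the action on $\Sigma/S^1$, whenever $\Sigma$ is an equivariantly stably parallelizable $S^1\times T$-manifold on which $S^1$ acts freely.
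\tqed
\end{ex}

\begin{rmk}
Theorem \ref{thm:intro} falls short of the full conjecture. The ring $K_T(X)$ need not be generated by line bundles, and we do not claim that every action is split. Both of the main arguments in Section \ref{sec:degree} depend on this hypothesis.
\tqed
\end{rmk}

To describe the proof, let $H$ be an equivariant line bundle with first Chern class $x$. The weights of $H$ on the fixed set determine a linear action on $\CP^n$, and we compare $TX$ with the tangent bundle of this linear model. For a split action, the difference $D$ is a Laurent polynomial in $H$ and $t$, a priori of large degree in $H$. The main step is a bound on this degree that does not depend on $n$.

\begin{theorem}[Propositions \ref{prop:unbalanced} and \ref{prop:normalform}]\label{thm:introdegree}
Consider a split action on a cohomology $\CP^n$ with at least five fixed components. Either its tangent representations are those of the linear model, or $D$ is represented by a Laurent polynomial involving only $H^k$ with $|k|\leq 2$.
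\tqed
\end{theorem}

In the first case, a standard vanishing argument gives \eqref{eq:petrie}. In the second,
\[
p(X) = (1+x^2)^{n+1-m}(1+4x^2)^{-\kappa}
\]
for some $m$ and $\kappa$. These exponents are subject to the divisibility conditions of Atiyah and Todd \cite{atiyahtodd}, which govern the $J$-theory of $\CP^n$ and complex James periodicity. In Section \ref{sec:proof} we show that the fixed point data leave no room for such divisibility unless $m=\kappa=0$.

\section{Fixed point data}\label{sec:data}

Throughout Sections \ref{sec:data}--\ref{sec:proof}, $X$ is a closed smooth manifold with $H^\ast(X;\bbZ) = \bbZ[x]/(x^{n+1})$, where $|x|=2$. It is oriented so that $\int_X x^n=1$, and carries a nontrivial smooth $T$-action. The arguments in this section are classical.

\subsection{Preliminaries}

The action lifts to every complex line bundle on $X$, uniquely up to a character \cite{hattoriyoshida}. Fix an equivariant line bundle $H$ with $c_1(H)=x$. The equivariant line bundles on $X$ are then the $H^kt^l$ with $k,l\in\bbZ$.

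The fixed set has the following structure \cite[Chapter VII]{bredon}, \cite{petrie1972smooth}. The weights of $H$ on distinct fixed components are distinct. If $F_a$ is the component on which this weight is $a$, then $H^\ast(F_a;\bbZ) = \bbZ[x]/(x^{\mu_a})$ for some $\mu_a\geq 1$, and $\sum_a\mu_a=n+1$.

We call these integers $a$ the \textit{nodes}, write $\nu$ for their number, and set $\mu_a=0$ if $a$ is not a node. After twisting $H$ by a character, we may list the nodes with their multiplicities $\mu_a$ as
\[
0=a_0\leq a_1\leq\cdots\leq a_n=A.
\]
Here $A>0$, as the action is nontrivial. Set
\[
W(a) = \max(a,A-a),\qquad f = \prod_{j=0}^n(H-t^{a_j}).
\]
Replacing $H$ by $H^{-1}t^A$ replaces each node $a$ by $A-a$. We refer to this as \textit{reflection}.

The normal bundle of $F_a$ has the form $\bigoplus_{w\geq 1}N_{a,w}t^w$ for complex vector bundles $N_{a,w}$. The \textit{weights} at $a$ are the integers $w\geq 1$, counted with multiplicity $\rk N_{a,w}$. For the linear action with the same nodes, they are the nonzero numbers $|a-a_j|$. We record the difference by setting
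\[
d_a(w) = d_a(-w) = \mu_{a+w}+\mu_{a-w}-\rk N_{a,w}\quad (w\geq 1),\qquad d_a(0)=0.
\]
Both lists of weights have $n+1-\mu_a$ entries. Therefore $\sum_{w\geq 1}d_a(w)=0$, and the positive values of $d_a$ on $w\geq 1$ sum to at most $n$. In particular $|d_a(w)|\leq n$.

Define
\[
D = \sum_{j=0}^n(Ht^{-a_j}+H^{-1}t^{a_j})-2-TX\otimes\bbC\in K_T(X).
\]
We have $K_T(F_a)\otimes\bbQ = \bbQ[h^{\pm1},t^{\pm1}]/(h-1)^{\mu_a}$, with $H$ restricting to $ht^a$. The restriction of $D$ is of the form $\sum_{w\in\bbZ}D_{a,w}t^w$, where $D_{a,w}\in K(F_a)$ has rank $d_a(w)$.

Say that $Q\in\bbQ[H^{\pm1},t^{\pm1}]$ \textit{represents} $D$ if $Q$ and $D$ have the same image in every $K_T(F_a)\otimes\bbQ$. The action is split exactly when such a $Q$ exists. We are free to change $Q$ by a multiple of $f$.

\begin{lemma}\label{lem:forget}
If $Q$ represents $D$, then the nonequivariant Chern character of $D$ is $Q(e^x,1)$.
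\end{lemma}
\begin{proof}
As $X$ has even cohomology, $H_T^\ast(X;\bbQ)$ is free over $H^\ast(BT;\bbQ)$. By the localization theorem, it injects into $H_T^\ast(X^T;\bbQ)$. Hence $D$ and $Q$ have the same equivariant Chern character on $X$, and we may forget the action.
\end{proof}

\subsection{Consequences of the index theorem}

Wu's formula gives $w_2(X)\equiv(n+1)x$. Thus $X$ has a $\mathrm{Spin}^c$ structure with determinant $H^{n+1}$, and the action lifts to it \cite{petrie1972smooth}. Let $g\in H^{(n+1)/2}\cdot\bbZ[H^{\pm1},t^{\pm1}]$. The Lefschetz formula \cite{atiyahsinger} for the twisted Dirac operator says that
\begin{equation}\label{eq:index}
I(g) = \sum_a\pm\int_{F_a}\Ahat(F_a)\,g(e^xt^a,t)\prod_i\left(t^{w_i/2}e^{z_i/2}-t^{-w_i/2}e^{-z_i/2}\right)^{-1}
\end{equation}
is a Laurent polynomial in $t^{1/2}$, whose value at $1$ is the integer $\int_X g(e^x,1)\Ahat(X)$. Here $w_i$ and $z_i$ are the weights and Chern roots of the normal bundle of $F_a$.

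\begin{lemma}[Petrie \cite{petrie1972smooth}]\label{lem:petrie}
For every node $a$, the following hold.
\begin{enumerate}
\item $\sum_{j\geq 1}d_a(jk)\geq 0$ for all $k\geq 1$.
\item $\sum_{w\geq 1}d_a(w)\log w=0$.
\item $D_{a,w}=0$ for $|w|>W(a)$.
\item $0\leq d_a(w)\leq\mu_{a+w}+\mu_{a-w}$ for $w>W(a)/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take $g=H^{-(n+1)/2}f/(H-t^a)$. Only $F_a$ contributes to \eqref{eq:index}, and up to a sign and a power of $t^{1/2}$ we obtain
\[
I(g) = \prod_{w\geq 1}(1-t^w)^{d_a(w)}.
\]
This has no pole at a primitive $k$th root of unity, which gives (1). Its value at $1$ is $\pm\int_Xx^n$, which gives (2). By (1), each weight at $a$ divides some nonzero $|a-a_j|$. This gives (3), and then (4) follows from (1).
\end{proof}

The next lemma is the vanishing argument of Atiyah and Hirzebruch \cite{atiyahhirzebruch}, in the form used by Hattori \cite{hattori}.

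\begin{lemma}\label{lem:linear}
If $d_a=0$ for every node $a$, then $p(X)=(1+x^2)^{n+1}$.
\end{lemma}
\begin{proof}
Let $\bar a$ be the mean of $a_0,\ldots,a_n$. Half the sum of the weights at $a$ is
\[
\sigma(a) = \tfrac12\sum_j|a-a_j|\geq\tfrac{n+1}{2}|a-\bar a|,
\]
and $\sigma(a)>0$. Fix $k\in\frac{n+1}{2}+\bbZ$ with $|k|<\frac{n+1}{2}$. For real $t>0$, the contribution of $F_a$ to $t^{-k\bar a}I(H^k)$ is $O(t^{k(a-\bar a)-\sigma(a)})$ as $t\rightarrow\infty$, and $O(t^{k(a-\bar a)+\sigma(a)})$ as $t\rightarrow 0$. Thus $t^{-k\bar a}I(H^k)$ tends to zero at both ends, and so $I(H^k)=0$.

We have found $n$ roots of the polynomial $k\mapsto\int_Xe^{kx}\Ahat(X)$, whose leading term is $k^n/n!$. The corresponding polynomial for $\CP^n$ has the same roots and leading term, so $\Ahat(X)=\Ahat(\CP^n)$. The class $\Ahat$ determines the rational Pontryagin classes, and $H^\ast(X;\bbZ)$ is torsion-free.
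\end{proof}

\subsection{Divisibility}

Set $N=\lfloor n/2\rfloor$. We need only a weak form of the divisibility found in \cite{atiyahtodd}, and this has a short proof.

\begin{lemma}\label{lem:divisibility}
Suppose that $n\geq 4$ and $p(X) = (1+x^2)^{n+1-m}(1+4x^2)^{-\kappa}$ with $m,\kappa\in\bbQ$. Then $\kappa\in 2^{N-1}\bbZ$. If $\kappa=0$, then $m\in 10\cdot 12^N\bbZ$.
\end{lemma}
\begin{proof}
Write $S(x)=\sinh(x/2)/(x/2)$, so that
\[
\psi(x) := \Ahat(X)/\Ahat(\CP^n) = S(x)^mS(2x)^\kappa.
\]
Let $\mathcal{K}\subset H^\ast(X;\bbQ)$ be the lattice with basis $(e^x-1)^i$ for $0\leq i\leq n$. The pairing
\[
(u,v)\mapsto\int uv\,e^{(n+1)x/2}\Ahat(\CP^n)
\]
is unimodular on $\mathcal{K}$, since its matrix is integral and antitriangular with ones on the antidiagonal. By the index theorem on $X$, the class $\psi$ pairs integrally with $\mathcal{K}$. Hence $\psi\in\mathcal{K}$.

Put $y=e^x+e^{-x}-2$. As $\psi$ is even in $x$ with constant term $1$, it is a unit of $\bbZ[y]/(y^{N+1})$. This ring is preserved by $x\mapsto kx$, so it contains $\psi(kx)/\psi(x)$ for all $k\geq 1$. For $k=2$ we have
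\[
\psi(2x)/\psi(x) = (1+y/4)^{m/2}(1+y/2)^\kappa.
\]
The logarithmic derivative of this series is integral modulo $y^N$. That is,
\[
b_j := \frac{m}{2^{2j+1}}+\frac{\kappa}{2^j}\in\bbZ\qquad(1\leq j\leq N).
\]
Thus $\kappa/2^{N-1}=4b_N-b_{N-1}$ is an integer.

Now suppose $\kappa=0$. Then $m\in 2^{2N+1}\bbZ$. The same argument applied to $\psi(3x)/\psi(x) = (1+y/3)^m$ shows that $3^N\mid m$. Finally, the coefficient of $y^2$ in $\psi(5x)/\psi(x) = (1+y+y^2/5)^m$ shows that $5\mid m$.
\end{proof}

\section{The degree of the tangent bundle}\label{sec:degree}

In this section we prove Theorem \ref{thm:introdegree}. We assume throughout that the action is split and that $\nu\geq 5$. In particular $n\geq 4$. Call the nodes \textit{balanced} if
\[
a_1+a_2<A<a_{n-2}+a_{n-1}.
\]

\subsection{Unbalanced nodes}

We start with congruences between tangent representations. Given $M\geq 1$, let $\|w\|$ be the distance from $w$ to $M\bbZ$ if $M\nmid w$, and let $\|w\|=M$ otherwise. For $w\geq 1$ set $\ell_M(w)=\log(w/\|w\|)$. In the range $1\leq w<3M/2$, this is
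\[
\ell_M(w) = \begin{cases}0,&w\leq M/2\text{ or }w=M,\\ \log(w/|M-w|)>0,&\text{otherwise}.\end{cases}
\]

\begin{lemma}\label{lem:congruence}
Let $a\neq b$ be nodes, and set $M=|a-b|$. Then $d_a$ and $d_b$ have the same sum over each residue class modulo $M$, and
\[
\sum_{w\geq 1}d_a(w)\ell_M(w) = \sum_{w\geq 1}d_b(w)\ell_M(w).
\]
\end{lemma}
\begin{proof}
If $Q$ represents $D$, then $\sum_wd_a(w)t^w=Q(t^a,t)$. This is congruent to $Q(t^b,t)$ modulo $t^M-1$, which proves the first claim. The function $\log\|w\|$ is even and $M$-periodic, so it has the same sum over $w\geq 1$ against $d_a$ as against $d_b$. Subtract this identity from Lemma \ref{lem:petrie}(2).
\end{proof}

\begin{prop}\label{prop:unbalanced}
If the nodes are not balanced, then $d_a=0$ for every node $a$.
\end{prop}
\begin{proof}
After a reflection, we may assume that $a_{n-2}+a_{n-1}\leq A$. Put $\beta=A-a_{n-1}$. Then $a_0,\ldots,a_{n-2}$ lie in $[0,\beta]$ and in $[0,A/2]$. As $\nu\geq 5$, they take at least three values, so we can fix a node $a$ with $0<a<\beta$. The weights of the linear model at $A$ are $\beta$ and the numbers $A-a_j\geq A/2$ for $j\leq n-2$.

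We first show that $d_A=0$. Suppose not. Call $w\geq 1$ \textit{removed} if $d_A(w)>0$ and \textit{added} if $d_A(w)<0$, in either case with multiplicity $|d_A(w)|$. These two multisets are disjoint and nonempty, and they have the same size and the same product. Every removed weight is a weight of the linear model.

If $u>A/3$, then $d_A(u)+d_A(2u)\geq 0$ by Lemma \ref{lem:petrie}(1). So there is a bijection $\phi$ from the added weights to the removed weights with $\phi(u)=2u$ whenever $u>A/3$. Equality of the products forces $\phi(u)<u$ for some $u$. For this $u$ we have $\phi(u)<u\leq A/3$, and hence $\phi(u)=\beta$. Therefore
\[
\beta<A/3,\qquad d_A(\beta)=1.
\]

Apply Lemma \ref{lem:congruence} to $a$ and $A$. Here $M=A-a$ satisfies $M>2A/3>2\beta$. The only nodes at distance more than $M/2$ from $a$ are $A-\beta$ and $A$, and both have multiplicity one. By Lemma \ref{lem:petrie}(4),
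\begin{equation}\label{eq:ata}
\sum_{w\geq 1}d_a(w)\ell_M(w) = d_a(M-\beta)\log\frac{M-\beta}{\beta},\qquad d_a(M-\beta)\in\{0,1\}.
\end{equation}

Now consider the corresponding sum at $A$. The removed weights that contribute are of the form $A-b$, where $b\in[0,\beta]$ is a node other than $a$. Write $s=|a-b|$, so that $0<s<\beta$ and $A-b=M\pm s$. Such a weight contributes $\log((M\pm s)/s)$.

An added weight $u$ contributes only if $u>M/2>A/3$. In that case $\phi(u)=2u=M+s$ is one of the removed weights just listed, and $u$ and $\phi(u)$ together contribute
\[
\log\frac{M+s}{s}-\log\frac{M+s}{M-s} = \log\frac{M-s}{s}.
\]
Thus the sum at $A$ has one term for each removed weight $A-b$ with $b\in[0,\beta]$ and $b\neq a$, and every term is strictly greater than $\log((M-\beta)/\beta)>0$.

Comparing with \eqref{eq:ata}, we find that there are no such terms, and that $d_a(M-\beta)=0$. So both $d_a(w)$ and $d_A(w)$ vanish for $w>M/2$, except possibly at $w=M$. Summing over the residue class of $\beta$ now gives $d_a(\beta)=d_A(\beta)=1$. But $a-\beta<0$ and $\beta<a+\beta<A-\beta$, so neither of $a\pm\beta$ is a node. Hence $d_a(\beta)\leq 0$, a contradiction. This proves that $d_A=0$.

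Next let $a\leq A/2$ be any node, and put $M=A-a=W(a)$. Lemma \ref{lem:congruence} gives $\sum_{w\geq 1}d_a(w)\ell_M(w)=0$. By Lemma \ref{lem:petrie}(4), it follows that $d_a(w)=0$ for $M/2<w<M$. As $d_a$ is even, is supported in $[-M,M]$, and sums to zero over each residue class modulo $M$, it vanishes identically. In particular $d_0=0$. The reflected argument then handles the nodes $a>A/2$.
\end{proof}

\subsection{An interpolation lemma}

For balanced nodes, we will turn the bound on $t$-degrees in Lemma \ref{lem:petrie}(3) into a bound on the Newton polygon of a representative of $D$. The following lemma is an instance of the vanishing theorems for toric surfaces \cite[Chapter 9]{coxlittleschenck}, applied to the curve $f=0$. We give a direct proof.

\begin{lemma}\label{lem:interpolation}
Let $\theta_0,\ldots,\theta_n\in[0,1]$, with $\theta_i,\theta_j<1$ for some $i$ and $j$ such that $a_i\neq a_j$. Set
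\[
\delta(a) = \tfrac12\sum_j\theta_j|a-a_j|.
\]
Suppose that $D_{a,w}=0$ for every node $a$ and all $|w|>\delta(a)$. Then $D$ is represented by a Laurent polynomial whose monomials $H^kt^l$ satisfy $|ka+l|\leq\delta(a)$ for every node $a$.
\end{lemma}
\begin{proof}
Identify $H^kt^l$ with $(k,l)\in\bbR^2$. For $\lambda\geq 0$, put $\theta_j(\lambda)=\theta_j+\lambda(1-\theta_j)$, let $\delta_\lambda$ be the associated function, and define
\[
Z_\lambda = \{(k,l)\in\bbR^2 : |ka+l|\leq\delta_\lambda(a)\text{ for every node }a\}.
\]
By the hypothesis on the $\theta_j$, each $\delta_\lambda(a)$ increases strictly to infinity with $\lambda$. So the compact sets $Z_\lambda$ exhaust the plane.

For $\lambda>0$, the polygon $Z_\lambda$ is the Minkowski sum of the segments with endpoints $\pm\frac12\theta_j(\lambda)(1,-a_j)$. It has two edges for each node $a$. They lie on the lines $ka+l=\pm\delta_\lambda(a)$, and their width in the $k$-direction is $\sum_{a_j=a}\theta_j(\lambda)$. Note that $Z_1$ is a translate of the Newton polygon $\Pi$ of $f$.

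Each $Z_\lambda$ contains finitely many lattice points. So there is a least $\lambda\geq 0$ for which $D$ has a representative $Q$ supported in $Z_\lambda$. We must show that $\lambda=0$, so suppose $\lambda>0$.

For an edge $e$ of $Z_\lambda$, let $Q_e$ be the part of $Q$ supported on $e$. By minimality, some $Q_e$ is nonzero. If $e$ belongs to the node $a$, then $Q_e(h,1)$ is the coefficient of $t^{\pm\delta_\lambda(a)}$ in $Q(ht^a,t)$. As $\delta_\lambda(a)>\delta(a)$, this coefficient vanishes modulo $(h-1)^{\mu_a}$. Thus
\begin{equation}\label{eq:edge}
(H-t^a)^{\mu_a}\mid Q_e.
\end{equation}

First suppose $\lambda<1$. Then each edge belonging to a node $a$ has width at most $\mu_a$, and for some edge the inequality is strict. By \eqref{eq:edge}, if $Q_e\neq 0$, then $e$ has width exactly $\mu_a$ and $Q$ has nonzero coefficients at both endpoints of $e$. In particular $Q$ is nonzero on the next edge. Going around the polygon, we find that every edge has full width, a contradiction.

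Next suppose $\lambda\geq 1$. Then $Z_\lambda=\Pi+Z'$, where $Z'$ is a point if $\lambda=1$ and a convex polygon if $\lambda>1$. Each edge $e$ of $Z_\lambda$ is the sum of an edge of $\Pi$ and a face $e'$ of $Z'$, possibly a vertex. The part $f_e$ of $f$ on this edge of $\Pi$ is $(H-t^a)^{\mu_a}$ times a signed monomial. By \eqref{eq:edge}, the quotient $g_e=Q_e/f_e$ is a Laurent polynomial supported on $e'$.

These quotients are compatible. Indeed, suppose consecutive edges $e_1$ and $e_2$ meet at $v=v_\Pi+v'$, where $v_\Pi$ and $v'$ are vertices of $\Pi$ and $Z'$. Then $g_{e_1}$ and $g_{e_2}$ have the same coefficient at $v'$, namely the coefficient of $Q$ at $v$ divided by that of $f$ at $v_\Pi$. Moreover, the edges $e$ for which $e'$ contains a given point of $Z'$ are consecutive, and that point is the vertex $v'$ for each consecutive pair of them.

So there is a Laurent polynomial $g$ supported in $Z'$ whose part on each $e'$ is $g_e$. Then $gf$ is supported in $Z_\lambda$ and agrees with $Q$ on its boundary. The representative $Q-gf$ is supported in the interior of $Z_\lambda$, contradicting minimality.
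\end{proof}

\subsection{Balanced nodes}

We can now put $D$ into a normal form.

\begin{prop}\label{prop:normalform}
If the nodes are balanced, then $D$ is represented by
\begin{equation}\label{eq:normalform}
\kappa(H^2t^{-A}+H^{-2}t^A)+\sum_{l=0}^Am_l(Ht^{-l}+H^{-1}t^l)+\sum_{w=-A}^Ac_wt^w
\end{equation}
for some rational numbers $\kappa$, $m_l$, and $c_w=c_{-w}$. Setting $m=\sum_lm_l$, we have
\[
p(X) = (1+x^2)^{n+1-m}(1+4x^2)^{-\kappa}.
\]
\end{prop}
\begin{proof}
Let $\theta_1,\ldots,\theta_{n-1}$ range over numbers in $(0,1)$ with sum $2$. Then $\sum_j\theta_ja_j$ takes every value strictly between $a_1+a_2$ and $a_{n-2}+a_{n-1}$. Choose them so that this value is $A$, and set $\theta_0=\theta_n=1$. For $a\in[0,A]$, the triangle inequality gives
\[
\delta(a) = \tfrac12A+\tfrac12\sum_{j=1}^{n-1}\theta_j|a-a_j|\geq\tfrac12A+\tfrac12|2a-A| = W(a),
\]
with equality at $0$ and $A$.

By Lemmas \ref{lem:petrie}(3) and \ref{lem:interpolation}, $D$ has a representative whose monomials satisfy $|l|\leq A$ and $|kA+l|\leq A$. These are the monomials in \eqref{eq:normalform}. As $D$ is self-conjugate, we may average this representative with its image under $(H,t)\mapsto(H^{-1},t^{-1})$. The formula for $p(X)$ follows from Lemma \ref{lem:forget}.
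\end{proof}

\section{The Pontryagin classes}\label{sec:proof}

In the first two subsections we assume that the action is split, that $\nu\geq 5$, and that the nodes are balanced. Fix a representative \eqref{eq:normalform}, and extend $m_l$ and $c_w$ by zero to all integers. Reflection replaces $m_l$ by $m_{A-l}$, and preserves $m$ and $\kappa$.

Let $\rho$ be the largest value of $\min(a,A-a)$ on the nodes, attained at $a^\ast$ say. When $H=t^{a^\ast}$, the terms of \eqref{eq:normalform} involving $H$ have degree at most $W(a^\ast)=A-\rho$. Lemma \ref{lem:petrie}(3) therefore gives
\begin{equation}\label{eq:cvanish}
c_w=0\quad\text{for}\quad w>A-\rho.
\end{equation}

\subsection{The quadratic term}

The coefficient $\kappa$ can be read off from the largest weights at two nodes.

\begin{prop}\label{prop:kappa}
We have $\kappa=0$.
\end{prop}
\begin{proof}
There are at least three nodes in $(0,A)$, and at most two of them lie in $\{\rho,A-\rho\}$. After a reflection, there is thus a node $a$ with $0<a<\rho$. From \eqref{eq:normalform} and \eqref{eq:cvanish} we obtain
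\[
d_0(A) = m_A+\kappa,\qquad d_a(A-a) = m_A.
\]

Let $b\in\{0,a\}$, so that $A-b>A/2$. Apply Lemma \ref{lem:congruence} to $b$ and $A$, and to the residue class of zero. This gives $d_b(A-b)=d_A(A-b)$. By Lemma \ref{lem:petrie}(4), this integer is nonnegative and at most $\min(\mu_A,\mu_b)$. As there are at least three other nodes, $\mu_A+\mu_b\leq n-2$. Hence $0\leq d_b(A-b)\leq N-1$.

It follows that $|\kappa|\leq N-1<2^{N-1}$, and so $\kappa=0$ by Lemma \ref{lem:divisibility}.
\end{proof}

\subsection{The linear term}

The sum $m$ is harder to bound, as it has $A+1$ terms and $A$ is unrelated to $n$. We will see that if $m\neq 0$, then the nodes form two tight clusters and the coefficients $m_l$ are periodic on each half of the gap between them. This turns out to be incompatible with Lemma \ref{lem:petrie}(2).

\begin{prop}\label{prop:m}
We have $m=0$.
\end{prop}
\begin{proof}
Suppose $m\neq 0$. As $n\leq 2N+1$ and $N\geq 2$, Lemma \ref{lem:divisibility} gives
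\begin{equation}\label{eq:mlarge}
|m|\geq 10\cdot 12^N>6n(4n+1).
\end{equation}
After a reflection, we may assume that $\rho$ is a node. Since $\kappa=0$, we have
\begin{equation}\label{eq:ranks}
d_a(w) = m_{a+w}+m_{a-w}+c_w
\end{equation}
for every node $a$ and integer $w$. Taking $w=0$ shows that $m_a$ has the same value at every node.

\smallskip
\textit{Step 1: the nodes form two clusters.} For a node $a$, set $q(a)=\sum_{w\geq 1}d_a(w)w^2$. We may write $w^2=\sum_{k\mid w}J_2(k)$, where $J_2>0$ is Jordan's totient. So Lemma \ref{lem:petrie}(1) gives $q(a)\geq 0$. Also $q(a)\leq nA^2$.

By \eqref{eq:ranks}, $q(a)$ is $\sum_lm_l(a-l)^2$ plus a constant. Comparing $q(\rho)$ with the linear interpolation of $q(0)$ and $q(A)$, we get $|m|\rho(A-\rho)\leq nA^2$. Hence
\begin{equation}\label{eq:tight}
\frac{\rho}{A}\leq\frac{2n}{|m|}<\frac{1}{50}.
\end{equation}
Define
\[
L = \{a\in[0,\rho] : a\text{ is a node}\},\qquad R = \{r\in[0,\rho] : A-r\text{ is a node}\}.
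\]
Then $0,\rho\in L$, $0\in R$, and $|L|+|R|=\nu\geq 5$. So the greatest common divisor $s$ of $L\cup R$ satisfies $\rho\geq 2s$.

\smallskip
\textit{Step 2: periodicity.} For integers $0\leq z<A/2$, put $g(z)=c_{A-z}$. By \eqref{eq:cvanish}, $g(z)=0$ for $z<\rho$. We claim that
\begin{equation}\label{eq:shifts}
\begin{aligned}
m_{A-z} &= -g(z+a)&&\text{for }a\in L\text{ and }z\notin R,\\
m_z &= -g(z+r)&&\text{for }r\in R\text{ and }z\notin L,
\end{aligned}
\end{equation}
whenever $z\geq 0$ and the argument of $g$ is less than $A/2$. For the first line, take $w=A-z-a>A/2$. Then $a-w<0$ and $a+w=A-z$ is not a node, so $d_a(w)=0$ by Lemma \ref{lem:petrie}(4). Now use \eqref{eq:ranks}. The second line is proved in the same way at the node $A-r$.

In particular, $g(z)=g(z+a)$ for $a\in L\cup R$ and $\rho<z<A/2-a$. Let $G\colon\bbZ\rightarrow\bbQ$ be the $\rho$-periodic function that agrees with $g$ on $(\rho,A/2)$. For $a\in L\cup R$, the identity $G(z)=G(z+a)$ holds on the full period $\rho<z\leq 2\rho$, by \eqref{eq:tight}. It therefore holds everywhere. Thus $G$ has period $s$, and
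\begin{equation}\label{eq:middle}
m_z = m_{A-z} = -G(z)\qquad(\rho<z<A/2).
\end{equation}

\smallskip
\textit{Step 3: the remaining coefficients.} Equation \eqref{eq:ranks} gives
\begin{equation}\label{eq:recursion}
m_w-m_{w+\rho} = d_0(w)-d_\rho(w)\qquad(w>\rho).
\end{equation}
By downward induction, $m_w\in\bbZ$ for $w>\rho$. So $G$ takes integer values. Set $\Gamma=\max|G|$.

For $l>A-\rho$ we have $m_l=d_0(l)\geq 0$, and these coefficients sum to at most $n$. By \eqref{eq:recursion},
\[
m_{A-\rho} = d_0(A)+d_0(A-\rho)-d_\rho(A-\rho)\in[-n,n].
\]
If $A$ is even, then \eqref{eq:recursion} and \eqref{eq:middle} also give $|m_{A/2}|\leq\Gamma+2n$. Let $E$ be the set of integers in $\{A/2\}\cup[A-\rho,A]$. We have shown that
\begin{equation}\label{eq:exceptional}
\sum_{l\in E}|m_l|\leq 4n+\Gamma.
\end{equation}

Likewise, for $0\leq l<\rho$ we have $m_l=d_A(A-l)\geq 0$, and these coefficients sum to at most $n$. Also $m_\rho=m_A\in[0,n]$. If $G$ were zero, we would get $|m|\leq 6n$, contrary to \eqref{eq:mlarge}. Thus $\Gamma\geq 1$.

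\smallskip
\textit{Step 4: the left cluster is an arithmetic progression.} Suppose $0<z<\rho$ and $G(z)\neq 0$. Then $g(z)=0\neq g(z+\rho)$, so \eqref{eq:shifts} forces $z\in R$. In particular $s\mid z$. As $\rho\geq 2s$, every residue class modulo $s$ meets $(0,\rho)$. Hence $G$ vanishes off $s\bbZ$, takes a constant value $\gamma=\pm\Gamma$ on $s\bbZ$, and $\rho-s\in R$.

We claim that $L=\{0,s,2s,\ldots,\rho\}$. Let $z$ be a multiple of $s$ with $0<z<\rho$. As $g(z)=0$, by \eqref{eq:shifts} it suffices to find $r\in R$ with $g(z+r)\neq 0$.
\begin{itemize}
\item If $z\geq 2s$, take $r=\rho-s$.
\item If $z=s$ and $\rho\in R$, take $r=\rho$.
\item If $z=s$ and $\rho\notin R$, then $g(\rho)=g(2\rho)=\gamma$ by \eqref{eq:shifts}, so again take $r=\rho-s$.
\end{itemize}
This proves the claim. On $[0,\rho]$, the coefficient $m_l$ is constant on $L$, and equals $-g(l)=0$ off $L$. Therefore
\begin{equation}\label{eq:symmetric}
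m_l = m_{\rho-l}\qquad(0\leq l\leq\rho).
\end{equation}

\smallskip
\textit{Step 5: the product of the weights.} By Lemma \ref{lem:petrie}(2) and \eqref{eq:ranks}, the sum $\sum_{l\neq a}m_l\log|l-a|$ has the same value at every node $a$. Compare $a=0$ with $a=\rho$. The terms with $l\leq\rho$ cancel by \eqref{eq:symmetric}, leaving
\[
\sum_{l>\rho}m_l\log\frac{l}{l-\rho} = 0.
\]
By \eqref{eq:middle}, each coefficient in this sum with $l\notin E$ is $0$ or $-\gamma$, so these terms do not cancel one another. The one with $l=\rho+s$ has absolute value $\Gamma\log(1+\rho/s)\geq\Gamma\log 3$.

For $l\in E$, on the other hand, \eqref{eq:tight} gives
\[
\log\frac{l}{l-\rho}\leq\frac{\rho}{A/2-\rho}\leq\frac{3\rho}{A}\leq\frac{6n}{|m|}.
\]
Using \eqref{eq:exceptional} and \eqref{eq:mlarge}, we arrive at
\[
\Gamma\log 3\leq(4n+\Gamma)\frac{6n}{|m|}\leq\Gamma\,\frac{6n(4n+1)}{|m|}<\Gamma,
\]
which is a contradiction.
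\end{proof}

\subsection{The main theorem}

Actions with few fixed components are covered by the following result of Wang, Yoshida, Tsukada--Washiyama, and Masuda.

\begin{theorem}[\cite{wang,yoshida,tsukadawashiyama,masuda}]\label{thm:four}
If a closed smooth manifold $X$ homotopy equivalent to $\CP^n$ has a nontrivial smooth circle action with at most four fixed components, then $p(X)=(1+x^2)^{n+1}$.
\qed
\end{theorem}

\begin{theorem}\label{thm:main}
Let $X$ be a closed smooth manifold homotopy equivalent to $\CP^n$, with a nontrivial split circle action. Then $p(X)=(1+x^2)^{n+1}$. If there are at least five fixed components, then it is enough that $X$ have the integral cohomology ring of $\CP^n$.
\end{theorem}
\begin{proof}
By Theorem \ref{thm:four}, we may assume that $\nu\geq 5$. If the nodes are not balanced, apply Proposition \ref{prop:unbalanced} and Lemma \ref{lem:linear}. If they are balanced, apply Propositions \ref{prop:normalform}, \ref{prop:kappa}, and \ref{prop:m}.
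\end{proof}

\section{Examples}\label{sec:examples}

We finish by describing some sources of split actions.

\subsection{Normal maps and zero sets}

For a complex $T$-representation $V$, the projective bundle theorem shows that $K_T(P(V))$ is spanned by line bundles. The following therefore applies with $Y=P(V)$, or with $Y$ a product of such spaces.

\begin{cor}\label{cor:normal}
Let $Y$ be a compact $T$-space for which $K_T(Y)\otimes\bbQ$ is spanned by line bundles. Let $X$ be a closed smooth homotopy $\CP^n$ with a nontrivial smooth circle action. Suppose that $TX=\varphi^\ast\xi$ in $KO_T(X)$, for some equivariant map $\varphi\colon X\rightarrow Y$ and some $\xi\in KO_T(Y)$. Then $p(X)=(1+x^2)^{n+1}$.
\end{cor}
\begin{proof}
Write $\xi\otimes\bbC$ as a rational combination of line bundles. Pulling back along $\varphi$ shows that the action on $X$ is split, so Theorem \ref{thm:main} applies.
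\end{proof}

\begin{ex}
Let $\omega\colon E\rightarrow E'$ be a smooth proper equivariant fiberwise map between equivariant vector bundles over $P(V)$, transverse to the zero section. The tangent bundle of its zero set is stably the pullback of $TP(V)+E-E'$. Equivariant normal bordisms carry this identification with them. Thus any homotopy $\CP^n$ with nontrivial action that is obtained from such a zero set by equivariant normal surgery has standard Pontryagin classes. This includes all the constructions considered in Subsection \ref{ssec:background}. Taking $E=0$ gives the regular zero sets of equivariant sections.
\tqed
\end{ex}

\subsection{Further examples}

\begin{ex}
Petrie's exotic actions on $\CP^3$ have nodes $0$, $1$, $pq$, and $pq+1$, for coprime $p,q>1$. At each fixed point, the weights $1$ and $pq$ of the linear model are replaced by $p$ and $q$. Thus $D$ is represented by
\[
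(t+t^{-1})+(t^{pq}+t^{-pq})-(t^p+t^{-p})-(t^q+t^{-q}).
\]
These actions are split, so splitness does not force the weights to be linear.
\tqed
\end{ex}

\begin{ex}
Let $S^1\times T$ act smoothly on a closed manifold $\Sigma$, with $S^1$ acting freely. Suppose that $T\Sigma\oplus U\cong U'$ equivariantly, for product bundles associated to representations $U$ and $U'$. Characters of $S^1\times T$ descend to equivariant line bundles on $\Sigma/S^1$, so the $T$-action on $\Sigma/S^1$ is split. When $\Sigma$ is a homotopy sphere and this action is nontrivial, $\Sigma/S^1$ has standard Pontryagin classes.
\tqed
\end{ex}

\begin{ex}
For odd $n\geq 3$, the smooth quadric in $\CP^{n+1}$ has the rational cohomology ring of $\CP^n$, and its linear circle actions are split. Its total Pontryagin class is $(1+x^2)^{n+2}(1+4x^2)^{-1}$, corresponding to $m=-1$ and $\kappa=1$. So integral cohomology cannot be replaced by rational cohomology in Theorem \ref{thm:main}.
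\tqed
\end{ex}

\end{document}
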